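\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CL}{\operatorname{CL}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Hu}{\operatorname{Hu}}
\newcommand{\Met}{\operatorname{Met}}
\newcommand{\eps}{\varepsilon}

\title[Baire Wijsman hyperspaces and the Hurewicz property]{Baire Wijsman hyperspaces\\ and the Hurewicz property}
\author{Claude}
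\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a metrizable space admits a compatible metric with a Baire
Wijsman hyperspace if and only if none of its nonempty open subsets is both
meagre and Hurewicz. In particular, every Baire metrizable space admits such a
metric, and in that case a generic compatible metric works. Within the uniform
class of a given metric $d$, such a metric exists if and only if the set $S_d$
of points with a $\sigma$-totally bounded neighborhood is Baire. Thus a
necessary condition of Beyer de Ryke becomes sufficient after an arbitrarily
small, uniformly equivalent change of metric.

For a fixed metric, we solve the characterization problem of Cao's survey for
all separable metric spaces and for dense subsets of Hilbert spaces of any
density.
\end{abstract}

\maketitle

\section{Introduction}

For a metric space $(X,d)$, the Wijsman topology $\tau_W(d)$ on the set
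$\CL(X)$ of nonempty closed subsets of $X$ is the topology of pointwise
convergence of the distance functions $x\mapsto d(x,A)$. We abbreviate
$(\CL(X),\tau_W(d))$ to $\CL_d(X)$. This space is not determined by the
topology of $X$, or even by its uniformity.

Several completeness properties of $X$ force $\CL_d(X)$ to be Baire. This was
shown by Zsilinszky for complete metric spaces \cite{Z96}, by Cao and Tomita
for hereditarily Baire spaces \cite{CT10}, and by Cao whenever $X^{\aleph_0}$ is
Baire \cite{Cao10}. For almost locally separable $X$, Zsilinszky proved that
\emph{all} compatible metrics have Baire hyperspaces exactly when $X$ is Baire
\cite{Z07}. For a single metric, however, Baireness of $X$ is neither necessary
nor sufficient. Meagre spaces with Baire Wijsman hyperspaces, including
separable ones, appear in \cite{Z07,CJ10,PZ10}. Recently Beyer de Ryke
constructed a Baire space with a non-Baire Wijsman hyperspace \cite{BdR}.

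Problem~4.1 of Cao's survey \cite{Cao17} asks for characterizations of the
Baireness of $\CL_d(X)$ in terms of $(X,d)$. The work closest to ours is
\cite{BdR}. Let $S_d$ be the union of all open $\sigma$-totally bounded subsets
of $(X,d)$. It is proved there that $S_d$ is Baire whenever $\CL_d(X)$ is, that
the converse holds when $S_d$ is dense, and that the converse fails in general.

Our main results determine exactly what Baireness of a Wijsman hyperspace says
about the topology and the uniformity of the base space. For every metrizable
space $X$ (Theorem~\ref{thm:top}),
$$
\begin{gathered}
\CL_e(X)\text{ is Baire for some compatible metric }e\\
\Longleftrightarrow\quad
\text{no nonempty open subset of $X$ is both meagre and Hurewicz}.
\end{gathered}
$$
For every metric space $(X,d)$ (Theorem~\ref{thm:uniform}),
$$
\CL_e(X)\text{ is Baire for some $e$ uniformly equivalent to $d$}
\quad\Longleftrightarrow\quad
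S_d\text{ is Baire}.
$$
Here $e$ can be chosen with $d\le e\le d+\eps\min\{1,d^\theta\}$, for any
$\eps>0$ and $0<\theta<1$. Neither theorem assumes separability or
definability. We also show that on any Baire metrizable space the compatible
metrics with a non-Baire hyperspace form a meagre set
(Theorem~\ref{thm:generic}). So Zsilinszky's question whether a Baire metric
space has a Baire Wijsman hyperspace, answered negatively in \cite{BdR}, has a
positive answer for generic metrics.

We then have two solutions of Cao's problem for a fixed metric. For separable
$(X,d)$, the hyperspace is Baire if and only if certain Souslin schemes in $X$,
made of complements of finite unions of balls, have dense kernels
(Theorem~\ref{thm:separable}). For a dense subset $X$ of an
infinite-dimensional Hilbert space, the hyperspace fails to be Baire if and
only if some nonempty open subset of $X$ is covered by countably many weakly
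compact sets that generic simplices miss (Theorem~\ref{thm:hilbert}).

All these results rest on one reduction, which replaces the construction of a
closed set by the repeated choice of a single point. It plays the role that the
Kuratowski--Ulam theorem plays in Oxtoby's theorem on countable products
\cite{Ox}. To apply it we deform the metric so that a ball containing
infinitely many points of a suitable separated set must contain a nearby open
set. Balls behave in this way in the Baire metric on sequence spaces, which
underlies earlier meagre examples \cite{Z07,CJ10}. The way
$\sigma$-total boundedness then enters is modelled on Kechris's game for
$\sigma$-bounded subsets of $\omega^\omega$ \cite{K77}.

\section{Preliminaries}

The base space $X$ is nonempty. The empty space counts as Baire, and
$d(x,\varnothing)=\infty$. Open and closed balls are written $B(x,r)$ and
$\overline B(x,r)$. A set is \emph{$r$-separated} if its distinct points are at
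distance at least $r$. For $U\subseteq X$, let $U^+$ and $U^-$ be the sets of
members of $\CL(X)$ that are contained in $U$ and that meet $U$, respectively.
If $U$ is open, then $U^-$ is open in $\CL_d(X)$.

A \emph{coball set} is the complement of a finite, possibly empty, union of
closed balls. It is a \emph{$C$-coball set} if the centers can be taken in
$C\subseteq X$. We say that $A$ \emph{$\eps$-covers} a finite set $F$ if
$d(v,A)<\eps$ for all $v\in F$.

\begin{lemma}\label{lem:nbhd}
The nonempty finite sets are dense in $\CL_d(X)$. Let $F$ be one of them.
\begin{enumerate}
\item If $O\supseteq F$ is a coball set and $\eps>0$, then the members of $O^+$
that $\eps$-cover $F$ form a neighborhood of $F$.
\item If $\mathcal G$ is a neighborhood of $F$, there are a coball set
$O\supseteq F$ and $\eps>0$ such that $\overline A\in\mathcal G$ for every
$A\subseteq O$ that $\eps$-covers $F$.
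\end{enumerate}
\end{lemma}

\begin{proof}
A basic neighborhood of $A_0$ is given by finitely many inequalities
$|d(c_i,A)-d(c_i,A_0)|<\eps$. It contains any finite subset of $A_0$ that
nearly realizes the distances $d(c_i,A_0)$. For (1), note that $d(c,A)>r$ and
$d(v,A)<\eps$ are open conditions on $A$. For (2), take a basic neighborhood of
$F$ inside $\mathcal G$, and let $O$ be the complement of the union of those
balls $\overline B(c_i,d(c_i,F)-\eps/2)$ whose radii are positive.
\end{proof}

We will also use that a finite set in an open subset of $\CL_d(X)$ stays in
that subset when its points are moved slightly.

Call $N\subseteq X$ \emph{avoidable} if the nonempty finite sets that lie in
some coball set disjoint from $N$ are dense in $\CL_d(X)$. The next lemma
isolates the argument of \cite[Proposition~5.3]{BdR}.

\begin{lemma}\label{lem:avoid}
If a nonempty open set $U$ is covered by avoidable sets $N_n$, $n<\omega$, then
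$\CL_d(X)$ is not Baire.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nbhd}(1), each $(X\setminus N_n)^+$ has dense interior. The
intersection of these sets misses $U^-$.
\end{proof}

A nowhere dense totally bounded set $N$ is avoidable: move the points of a
finite set off $\overline N$, and cover $N$ by finitely many small balls. If
$S_d$ is not Baire, some nonempty open set is a countable union of such sets.
This gives the first part of the following statement.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item \textup{\cite[Theorem~5.5]{BdR}} If $\CL_d(X)$ is Baire, then $S_d$ is
Baire.
\item \textup{\cite[Theorem~2.3]{Z07}} Let $X$ be almost locally separable,
that is, let its separable open subsets have dense union. Then $X$ is Baire if
and only if $\CL_e(X)$ is Baire for every compatible metric $e$.
\end{enumerate}
\end{theorem}

In the Banach--Mazur game, players $\beta$ and $\alpha$ alternately choose
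decreasing nonempty open sets. Player $\beta$ begins, and wins if the
intersection is empty. By Oxtoby's theorem \cite[Theorem~8.11]{K95}, a nonempty
space is Baire if and only if $\beta$ has no winning strategy.

A space is \emph{Hurewicz} if for every sequence $(\mathcal U_i)$ of open covers
there are finite $\mathcal F_i\subseteq\mathcal U_i$ such that each point lies
in $\bigcup\mathcal F_i$ for all but finitely many $i$. This property passes to
$F_\sigma$ subspaces, and hence to open subspaces of metrizable spaces. Using
the covers by balls of radius $1/i$, one sees that a Hurewicz metric space is
$\sigma$-totally bounded, and in particular separable.

\section{Ball schemes}

A \emph{tree} is a nonempty set of finite sequences closed under initial
segments. We write $\suc(s)$ for the set of immediate successors of a node $s$.

\begin{definition}
Let $C\subseteq X$. A \emph{ball scheme over $C$} is a family $(O_s)_{s\in T}$
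of $C$-coball sets, indexed by a countable tree, such that for every $s\in T$:
\begin{itemize}
\item[(S1)] $\suc(s)\ne\varnothing$, and $O_t\subseteq O_s$ for all
$t\in\suc(s)$;
\item[(S2)] for every finite $F\subseteq C\cap O_s$ and every $\eps>0$, there is
$t\in\suc(s)$ such that $C\cap O_t$ $\eps$-covers $F$.
\end{itemize}
Its \emph{kernel} is $\bigcup_b\bigcap_n O_{b|n}$, where $b$ ranges over the
infinite branches of $T$. A countable set $C$ is \emph{adequate} if, for every
ball scheme over $C$, the closure of the kernel contains $C\cap O_\varnothing$.
\end{definition}

For $C=X$, condition (S2) says that $\bigcup_{t\in\suc(s)}O_t^m$ is dense in
$O_s^m$ for every $m\ge1$.

Adequacy provides a point that survives along one branch. The following lemma
shows that it also provides a point that survives throughout a subscheme, so
that further points can be chosen afterwards.

\begin{lemma}\label{lem:prune}
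Let $C$ be adequate, let $(O_s)_{s\in T}$ be a ball scheme over $C$, and let
$v\in C\cap O_\varnothing$ and $\eps>0$. There are $x\in B(v,\eps)$ and a tree
$T'\subseteq T$ such that $(O_s)_{s\in T'}$ is a ball scheme over $C$ and
$x\in O_s$ for all $s\in T'$.
\end{lemma}

\begin{proof}
A \emph{task} is a triple $(s,F,\delta)$, where $s\in T$,
$F\subseteq C\cap O_s$ is finite, and $\delta>0$ is rational. A node $t$
\emph{solves} it if $t\in\suc(s)$ and $C\cap O_t$ $\delta$-covers $F$. List the
tasks in a sequence in which each occurs infinitely often.

We form an auxiliary scheme. Put $R_0=\{\varnothing\}$. The nodes are the
sequences $(R_1,\dots,R_n)$, $n\ge0$, of finite subtrees of $T$ obeying the
following rule. If the $k$th task is $(s,F,\delta)$, then $R_{k+1}=R_k$ when
$s\notin R_k$, while $R_{k+1}=R_k\cup\{t\}$ for some $t$ solving the task when
$s\in R_k$. To the node $(R_1,\dots,R_n)$ we attach the $C$-coball set
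$$
\widetilde O=\bigcap_{u\in R_n}O_u .
$$
Condition (S1) is clear. So is (S2) when the $n$th task $(s,F,\delta)$ has
$s\notin R_n$. Suppose that $s\in R_n$, and let $F'\subseteq C\cap\widetilde O$
be finite. Let $\delta'\le\delta$ be any positive rational so small that
$B(w,\delta')\subseteq\widetilde O$ for all $w\in F'$. Since
$\widetilde O\subseteq O_s$, the triple $(s,F\cup F',\delta')$ is a task. Any
$t$ solving it also solves $(s,F,\delta)$, and $C\cap\widetilde O\cap O_t$
$\delta'$-covers $F'$. Thus (S2) holds.

By adequacy, the kernel of the auxiliary scheme contains some $x\in B(v,\eps)$.
Let $(R_n)$ be a branch witnessing this, and put $T'=\bigcup_nR_n$. Then
$x\in O_s$ for all $s\in T'$. Every task whose first entry is in $T'$ is solved
by a node of $T'$, so $(O_s)_{s\in T'}$ is a ball scheme over $C$.
\end{proof}

A \emph{closing function} $\varphi$ assigns a countable subset of $X$ to each
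finite subset of $X$. A set $C$ is \emph{$\varphi$-closed} if
$\varphi(F)\subseteq C$ for every finite $F\subseteq C$.

\begin{proposition}\label{prop:reduction}
Suppose that, for some closing function $\varphi$, every nonempty countable
$\varphi$-closed set is adequate. Then $\CL_d(X)$ is Baire.
\end{proposition}

\begin{proof}
Let $\mathcal G_0\subseteq\CL_d(X)$ be nonempty and open, and let
$\mathcal G_n$ be dense and open for $n\ge1$. An \emph{$n$-certificate} is a
triple $(O,F,\eps)$, with $O$ a coball set, $F\subseteq O$ nonempty and finite,
and $\eps>0$, such that
\begin{equation}\label{eq:cert}
\overline A\in\mathcal G_n\quad\text{whenever $A\subseteq O$ and $A$
$\eps$-covers $F$.}
\end{equation}
By Lemma~\ref{lem:nbhd}, there is a $0$-certificate
$(O_\varnothing,F_\varnothing,\eps_\varnothing)$. Suppose we are given a coball
set $O$, a nonempty finite $F\subseteq O$, a rational $\delta>0$, and $n\ge1$.
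The same lemma and the density of $\mathcal G_n$ give an $n$-certificate
$(O',F',\eps')$ such that $O'\subseteq O$ and $F'$ $\delta$-covers $F$. Fix one,
and call it the \emph{response} to $(O,F,\delta,n)$.

Closing off in $\omega$ steps, we obtain a countable $\varphi$-closed set
$C\supseteq F_\varnothing$ and a countable family
$\mathcal O\ni O_\varnothing$ of $C$-coball sets with this property: if
$O\in\mathcal O$ and $F\subseteq C$, then each response $(O',F',\eps')$ to a
quadruple $(O,F,\delta,n)$ has $O'\in\mathcal O$ and $F'\subseteq C$.

Now define a countable tree $T$ and $|s|$-certificates $(O_s,F_s,\eps_s)$,
$s\in T$, by recursion. The successors of $s$ are indexed by the pairs
$(F,\delta)$ with $F\subseteq C\cap O_s$ nonempty and finite and $\delta>0$
rational. The corresponding certificate is the response to
$(O_s,F,\delta,|s|+1)$. Then $(O_s)_{s\in T}$ is a ball scheme over the
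adequate set $C$.

Start with $s_0=\varnothing$ and the whole scheme. Given a subscheme rooted at
$s_n$, apply Lemma~\ref{lem:prune} successively to each point of $F_{s_n}$.
This gives a finite set $A_n$ that $\eps_{s_n}$-covers $F_{s_n}$, and a smaller
subscheme rooted at $s_n$ all of whose sets contain $A_n$. Choose a successor
$s_{n+1}$ of $s_n$ in this smaller subscheme, and continue with its part above
$s_{n+1}$.

We have $A_n\subseteq O_{s_k}$ for $k\ge n$ by construction, and for $k<n$ by
(S1). Hence $A=\bigcup_nA_n$ is contained in $O_{s_k}$ and $\eps_{s_k}$-covers
$F_{s_k}$ for every $k$. By \eqref{eq:cert},
$\overline A\in\bigcap_{k\ge0}\mathcal G_k$.
\end{proof}

\begin{theorem}\label{thm:separable}
Let $(X,d)$ be separable. Then $\CL_d(X)$ is Baire if and only if the kernel of
every ball scheme $(O_s)$ over $X$ is dense in $O_\varnothing$.
\end{theorem}

\begin{proof}
Assume the condition on kernels, and let $\varphi$ be constantly equal to a
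countable dense set. A $\varphi$-closed set $C$ is dense, so every ball scheme
over $C$ is a ball scheme over $X$. Thus every countable $\varphi$-closed set
is adequate, and Proposition~\ref{prop:reduction} applies.

Conversely, let $\CL_d(X)$ be Baire, let $(O_s)$ be a ball scheme over $X$, and
let $U\subseteq O_\varnothing$ be nonempty and open. We describe a strategy for
$\beta$ in $\CL_d(X)$. The first move is $U^-\cap\inte(O_\varnothing^+)$, which
is nonempty by Lemma~\ref{lem:nbhd}(1). Suppose that $\beta$ has reached a node
$s$ and has played inside $O_s^+$, and that $\alpha$ answers with $\mathcal U$.
Choose a finite $F\in\mathcal U$. By (S2), we can move its points slightly to
obtain $F'\in\mathcal U$ with $F'\subseteq O_t$ for some $t\in\suc(s)$. Then
$\beta$ passes to $t$ and plays $\mathcal U\cap\inte(O_t^+)$, which contains
$F'$.

This strategy is not winning. Hence there are a branch $b$ and a set
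$A\in U^-$ with $A\subseteq\bigcap_nO_{b|n}$. So the kernel meets $U$.
\end{proof}

\begin{remark}\label{rem:sep}
The set $O_\varnothing$ minus the kernel is covered by the sets
$O_s\setminus\bigcup_{t\in\suc(s)}O_t$, which are nowhere dense for a scheme
over $X$. Every Baire space therefore satisfies the condition of
Theorem~\ref{thm:separable}. By the example in \cite[Theorem~4.1]{BdR},
separability cannot be dropped from the theorem.
\end{remark}

\section{A remetrization construction}

\begin{definition}
A point $v$ \emph{guards} an infinite set $Z$ if $v$ has a neighborhood that is
contained in every closed ball containing infinitely many points of $Z$. A set
$N$ is \emph{exposed} if it is nowhere dense and each of its points has a
neighborhood in which no point guards an infinite subset of $N$.
\end{definition}

If a neighborhood $V$ witnesses that $v$ guards $Z$, then
\begin{equation}\label{eq:guard}
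\text{every coball set meeting $V$ contains all but finitely many points of $Z$.}
\end{equation}
We say that $v$ guards $Z$ \emph{with margin} $\delta>0$ if, for every
$c\in X$,
$$
d(c,z)\ge d(c,v)+\delta\quad\text{for all but finitely many }z\in Z.
$$
In that case $v$ does guard $Z$, with witness $B(v,\delta)$.

\begin{proposition}\label{prop:guards}
Suppose that every nonempty open subset of $(X,d)$ contains either
\begin{itemize}
\item[(a)] a separable open set $U$ that is not a countable union of exposed
sets, or
\item[(b)] a point $v$ and an uncountable set $Z$ guarded by $v$.
\end{itemize}
Then $\CL_d(X)$ is Baire.
\end{proposition}

\begin{proof}
For each $x\in X$ and $n\ge1$, fix a witness to (a) or (b) inside $B(x,1/n)$.
Choose $\varphi$ so that, for every $n$, the set $\varphi(\{x\})$ contains a
countable dense subset of the corresponding $U$ in case (a), and the
corresponding $v$ in case (b). Let $C$ be countable and $\varphi$-closed, let
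$(O_s)$ be a ball scheme over $C$, and let $x\in C\cap O_\varnothing$. By
Proposition~\ref{prop:reduction}, it suffices to show that the kernel meets
$B(x,1/n)$ whenever this ball is contained in $O_\varnothing$.

In case (b), let $V$ be an open neighborhood witnessing that $v$ guards $Z$.
Since $v\in C\cap O_\varnothing$, repeated use of (S2) gives a branch $b$ such
that every $C\cap O_{b|k}$ meets $V$. By \eqref{eq:guard},
$\bigcap_kO_{b|k}$ omits only countably many points of $Z$. So the kernel meets
$Z$.

In case (a), put
$$
N_s=(U\cap O_s)\setminus\bigcup_{t\in\suc(s)}O_t .
$$
Since $C\cap U$ is dense in $U$, (S2) shows that every nonempty open subset of
$U\cap O_s$ meets some $O_t$ with $t\in\suc(s)$. Thus $N_s$ is nowhere dense.
Moreover, by \eqref{eq:guard}, no point of the open set $U\cap O_s$ guards an
infinite subset of $N_s$. Hence $N_s$ is exposed. There is therefore a point of
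$U$ outside every $N_s$, and such a point belongs to the kernel.
\end{proof}

We next construct a metric with many guards. Put $r_k=2^{-k}$ for
$k\in\mathbb Z$. A \emph{$k$-cluster} is an infinite $r_k$-separated set of
diameter at most $4r_k$. Throughout this section, clusters refer to the
original metric $d$.

\begin{lemma}\label{lem:cluster}
A bounded set $M$ that is not totally bounded contains a cluster. A bounded
nonseparable set contains an uncountable cluster.
\end{lemma}

\begin{proof}
Let $k$ be the least integer such that $M$ contains an infinite $r_k$-separated
set $Z$. A maximal $2r_k$-separated subset of $M$ is finite. Hence infinitely
many points of $Z$ lie in one ball of radius $2r_k$, and they form a
$k$-cluster. For the second statement, replace ``infinite'' by ``uncountable''
and ``finite'' by ``countable''.
\end{proof}

Our construction needs its scales to be widely spaced, so we divide them into
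residue classes. Fix $m\ge1$. For $0\le j<m$, a cluster has \emph{colour $j$}
if it is a $k$-cluster for some $k\equiv j\pmod m$. A set is \emph{$j$-free} if
it contains no cluster of colour $j$. A nonempty open set $U$ has \emph{type
$j$} if one of the following holds:
\begin{itemize}
\item[(A)] $U$ is separable, and no nonempty open subset of $U$ is a countable
union of $j$-free sets;
\item[(B)] every nonempty open subset of $U$ contains an uncountable cluster of
colour $j$.
\end{itemize}

\begin{lemma}\label{lem:types}
Every nonempty open set $V$ disjoint from $S_d$ contains an open set of some
type.
\end{lemma}

\begin{proof}
Suppose not. After shrinking $V$, we may assume that it is bounded, and that it
is either separable or has no nonempty separable open subset.

In the first case, use the failure of (A) successively for $j=0,\dots,m-1$. We
obtain a nonempty open $V'\subseteq V$ that is, for each $j$, a countable union
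of $j$-free sets. Intersecting these $m$ decompositions writes $V'$ as a
countable union of sets containing no cluster. By Lemma~\ref{lem:cluster},
$V'$ is $\sigma$-totally bounded. This contradicts $V\cap S_d=\varnothing$.

In the second case, the failure of (B) similarly gives a nonempty open
$V'\subseteq V$ containing no uncountable cluster. Then $V'$ is separable by
Lemma~\ref{lem:cluster}, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:metric}
Let $\eps>0$ and $0<\theta<1$, and suppose that $2^{(1-\theta)m}\ge128$. Let
$X_0,\dots,X_{m-1}$ be pairwise disjoint open subsets of $X$. There is a metric
$e$ with
$$
d\le e\le d+\eps\min\{1,d^\theta\}
$$
that has the following property. For every $x\in X_j$ and every neighborhood
$V$ of $x$, there is a neighborhood $V'\subseteq V$ of $x$ such that each
cluster of colour $j$ in $V'$ is guarded in $(X,e)$ by a point of $V$.
\end{lemma}

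\begin{proof}
All balls in this proof are $d$-balls. Choose
$D_0\subseteq D_1\subseteq\cdots$ such that $D_k$ is a maximal $6r_k$-separated
subset of $X$. For $k\ge0$ with $k\equiv j\pmod m$, put
$$
\begin{aligned}
h_k(x)&=\min\bigl\{r_k/4,\ d\bigl(x,D_k\cup(X\setminus X_j)\bigr)\bigr\},\\
\rho_k(x,y)&=\min\{d(x,y),\ h_k(x)+h_k(y)\}.
\end{aligned}
$$
Since $h_k$ is nonnegative and $1$-Lipschitz, $\rho_k$ is a pseudometric. It
satisfies $\rho_k\le\min\{d,r_k\}$. Splitting the sum where $r_k$ passes $t$
gives a constant $K_\theta$ such that
$$
\sum_{k\ge0}2^{(1-\theta)k}\min\{t,r_k\}\le K_\theta\min\{1,t^\theta\}
\qquad(t\ge0).
$$
Put $a_k=\eps K_\theta^{-1}2^{(1-\theta)k}$ and
$$
e=d+\sum_{k\ge0}a_k\rho_k .
$$
This is a metric with the stated bounds. Choose $k_0\ge0$ with $a_{k_0}>60$.

Let $Z$ be a $k$-cluster, where $k\ge k_0$ and $k\equiv j\pmod m$. Suppose that
$z_0\in Z$ and $B(z_0,6r_k)\subseteq X_j$. By maximality of $D_k$, there is
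$v\in D_k\cap B(z_0,6r_k)$. We claim that $v$ guards $Z$ in $(X,e)$.

For every $z\in Z$ we have $d(v,z)<10r_k$ and $d(z,X\setminus X_j)\ge2r_k$. At
most one $z\in Z$ satisfies $d(z,D_k)<r_k/4$. Indeed, two such points would
give two points of $D_k$ at a distance strictly between $r_k/2$ and $9r_k/2$.
Now fix $c\in X$. At most one $z\in Z$ satisfies $d(c,z)<r_k/2$. So, with at
most two exceptions, every $z\in Z$ satisfies
$$
h_k(z)=r_k/4\qquad\text{and}\qquad d(c,z)\ge r_k/2.
$$
We compare $e(c,z)$ with $e(c,v)$ term by term for such $z$.

If $l\ge k$, then $h_l(c)+h_l(z)\le r_k/2\le d(c,z)$. Also $h_l(v)=0$, since
$v\in D_l$. Therefore
$$
\rho_l(c,z)-\rho_l(c,v)\ge h_l(z)\ge0,
$$
and for $l=k$ this difference is at least $r_k/4$.

If $l<k$, the difference is at least $-\rho_l(v,z)$. When
$l\not\equiv j\pmod m$, the function $h_l$ vanishes on $X_j$, so
$\rho_l(v,z)=0$. When $l\equiv j\pmod m$, we have $\rho_l(v,z)\le10r_k$, and
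the coefficients $a_l$ of these terms sum to at most $a_k/127$.

Finally, $d(c,z)-d(c,v)\ge-10r_k$. Altogether,
$$
e(c,z)-e(c,v)\ge r_k\Bigl(\frac{a_k}4-\frac{10a_k}{127}-10\Bigr)
\ge r_k\Bigl(\frac{a_k}6-10\Bigr)>0 .
$$
This margin does not depend on $c$, which proves the claim.

Given $x$ and $V$, choose $\eta>0$ with $2\eta\le r_{k_0}$ and
$B(x,13\eta)\subseteq V\cap X_j$, and put $V'=B(x,\eta)$. A $k$-cluster
$Z\subseteq V'$ has $r_k<2\eta$. Hence $k>k_0$, and
$B(z_0,6r_k)\subseteq V\cap X_j$ for $z_0\in Z$. If $k\equiv j\pmod m$, the
claim gives a guard in $V$.
\end{proof}

\section{The uniform and topological characterizations}

\begin{theorem}\label{thm:uniform}
For a metric space $(X,d)$, the following are equivalent:
\begin{enumerate}
\item $S_d$ is Baire;
\item $\CL_e(X)$ is Baire for some metric $e$ uniformly equivalent to $d$;
\item for all $\eps>0$ and $0<\theta<1$, there is a metric $e$ such that
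$d\le e\le d+\eps\min\{1,d^\theta\}$ and $\CL_e(X)$ is Baire.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2). Uniformly equivalent metrics have the same totally
bounded sets, so (2) implies (1) by Theorem~\ref{thm:known}(1).

Assume (1), and fix $\eps$, $\theta$, and $m$ as in Lemma~\ref{lem:metric}.
Take a maximal pairwise disjoint family $\mathcal U$ of open sets that have a
type, and assign one of its types to each member. By Lemma~\ref{lem:types},
$S_d\cup\bigcup\mathcal U$ is dense. Let $X_j$ be the union of the members
assigned type $j$, and let $e$ be given by Lemma~\ref{lem:metric}. We verify the
hypothesis of Proposition~\ref{prop:guards} for $(X,e)$.

Let $V$ be nonempty and open. If $V$ meets $S_d$, it contains a nonempty
separable open Baire subspace. Exposed sets are nowhere dense, so (a) holds.
Otherwise $V$ meets some $U\in\mathcal U$, with assigned type $j$, and we may
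assume that $V\subseteq U$.

If $U$ satisfies (B), apply Lemma~\ref{lem:metric} at any point of $V$. The
resulting neighborhood $V'$ contains an uncountable cluster of colour $j$,
which is guarded by a point of $V$. So (b) holds.

Suppose that $U$ satisfies (A), and let $N\subseteq V$ be exposed in $(X,e)$.
Each $x\in N$ has a neighborhood in which no point guards an infinite subset of
$N$. By Lemma~\ref{lem:metric}, $x$ then has a neighborhood $V'$ such that
$N\cap V'$ is $j$-free. Since $N$ is Lindel\"of, it is a countable union of
$j$-free sets. By (A), the separable open set $V$ is therefore not a countable
union of exposed sets. So (a) holds.
\end{proof}

Let $\Hu(X)$ be the union of the open Hurewicz subspaces of $X$. It is
contained in $S_d$ for every compatible $d$. The next lemma is a simultaneous
local form of Babinkostova's metric characterization of the Hurewicz property
\cite{Bab}.

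\begin{lemma}\label{lem:hurewicz}
For every compatible metric $d$ and every $\eps>0$, there is a compatible metric
$d'$ with $d\le d'\le d+\eps$ and $S_{d'}=\Hu(X)$.
\end{lemma}

\begin{proof}
We first recall that, for each open cover $\mathcal W$, there is a continuous
pseudometric $p\le1$ whose open balls of radius $1/2$ refine $\mathcal W$. To
see this, put
$$
\ell(x)=\sup_{W\in\mathcal W}\min\{1,d(x,X\setminus W)\},\qquad
g_z(x)=\min\{1,d(x,z)/\ell(x)\},
$$
and $p(x,y)=\sup_z|g_z(x)-g_z(y)|$. The function $\ell$ is positive and
$1$-Lipschitz, which gives $p(x,y)\le2d(x,y)/\min\{\ell(x),\ell(y)\}$. Taking
$z=y$ shows that $p(x,y)<1/2$ implies $y\in B_d(x,\ell(x)/2)$, and this ball
lies in a member of $\mathcal W$.

Let $\bigcup_n\mathcal B_n$ be a base with each $\mathcal B_n$ discrete, and let
$\mathcal B_n^*$ consist of the non-Hurewicz members of $\mathcal B_n$. For
$B\in\mathcal B_n^*$, fix open covers $\mathcal U_{B,i}$ of $B$, $i\ge1$, that
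witness the failure of the Hurewicz property. Put
$B[i]=\{x:d(x,X\setminus B)\ge1/i\}$. Then
$$
\mathcal W_{n,i}=\bigcup_{B\in\mathcal B_n^*}\mathcal U_{B,i}\ \cup\
\Bigl\{X\setminus\bigcup_{B\in\mathcal B_n^*}B[i]\Bigr\}
$$
is an open cover of $X$. Let $p_{n,i}$ be a pseudometric for it as above. Put
$d'=d+\sum_{n,i}c_{n,i}p_{n,i}$, where the $c_{n,i}>0$ sum to $\eps$. This is a
compatible metric for which every $\mathcal W_{n,i}$ has a Lebesgue number.

Suppose that some $B\in\mathcal B_n^*$ is an increasing union of $d'$-totally
bounded sets $T_i$. Each $T_i\cap B[i]$ is covered by finitely many members of
$\mathcal W_{n,i}$, and every member meeting $B[i]$ belongs to
$\mathcal U_{B,i}$. Each point of $B$ lies in $T_i\cap B[i]$ for all large $i$.
This contradicts the choice of the covers. Thus every basic open set that is
$\sigma$-totally bounded for $d'$ is Hurewicz, and $S_{d'}\subseteq\Hu(X)$.
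\end{proof}

\begin{theorem}\label{thm:top}
For a metrizable space $X$, the following are equivalent:
\begin{enumerate}
\item $\CL_e(X)$ is Baire for some compatible metric $e$;
\item no nonempty open subset of $X$ is both meagre and Hurewicz;
\item for every compatible metric $d$ and every $\eps>0$, there is a compatible
metric $e$ such that $d\le e\le d+\eps$ and $\CL_e(X)$ is Baire.
\end{enumerate}
\end{theorem}

\begin{proof}
The Hurewicz property passes to open subspaces, so (2) says exactly that
$\Hu(X)$ is Baire. If (1) holds, then $S_e$ is Baire by
Theorem~\ref{thm:known}(1), and so is its open subspace $\Hu(X)$. If (2) holds,
Lemma~\ref{lem:hurewicz} gives a compatible $d'$ with $d\le d'\le d+\eps/2$ and
$S_{d'}$ Baire. Applying Theorem~\ref{thm:uniform} to $d'$ and $\eps/2$ gives
(3). Finally, (3) implies (1).
\end{proof}

\begin{corollary}
If a metrizable space is Baire, or has no nonempty separable open subset, then
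it admits a compatible metric with a Baire Wijsman hyperspace.
\end{corollary}

\begin{proof}
In either case condition (2) of Theorem~\ref{thm:top} holds.
\end{proof}

\begin{corollary}\label{cor:tri}
Let $X$ be almost locally separable and metrizable. Then $\CL_e(X)$ is Baire
\begin{enumerate}
\item for every compatible $e$, if $X$ is Baire;
\item for no compatible $e$, if $\Hu(X)$ is not Baire;
\item for some but not all compatible $e$, in the remaining case.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:known}(2) and~\ref{thm:top}.
\end{proof}

For Baire spaces, the density in Theorem~\ref{thm:top}(3) can be improved. Let
$\Met(X)$ be the set of compatible metrics, with the topology of uniform
convergence on $X\times X$. Ishiki proved that $\Met(X)$ is a Baire space for
every metrizable $X$ \cite{Ish}.

\begin{theorem}\label{thm:generic}
If $X$ is a Baire metrizable space, then the set of $e\in\Met(X)$ for which
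$\CL_e(X)$ is Baire contains a countable intersection of dense open sets.
\end{theorem}

\begin{proof}
Let $\bigcup_n\mathcal B_n$ be a base of nonempty sets with each $\mathcal B_n$
discrete. Let $\mathcal B_n'$ consist of the members of $\mathcal B_n$ that have
no nonempty separable open subset. Let $\mathcal M_n$ be the set of
$e\in\Met(X)$ for which there is $\delta>0$ such that every
$B\in\mathcal B_n'$ contains a point and an uncountable set guarded by that
point in $(X,e)$ with margin $\delta$.

A uniform perturbation smaller than $\delta/3$ leaves a margin of $\delta/3$, so
$\mathcal M_n$ is open. To prove density, fix $d\in\Met(X)$ and $\eps>0$. Each
$B\in\mathcal B_n'$ has a nonseparable open subset of diameter less than
$\eps/2$. Inside it we can choose, for some $\eta_B>0$, an uncountable
$3\eta_B$-separated set whose points are at distance greater than $\eta_B$ from
$X\setminus B$. Call one of its points $v_B$, and let $Z_B$ consist of the
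others. For $z\in Z_B$ put $f_z(x)=\max\{0,1-d(x,z)/\eta_B\}$. The supports of
all the functions $f_z$ form a discrete family. Therefore
$$
e(x,y)=d(x,y)+\eps\sum_{B\in\mathcal B_n'}\ \sum_{z\in Z_B}|f_z(x)-f_z(y)|
$$
is a compatible metric with $d\le e\le d+2\eps$. Given $c\in X$, all but at most
one $z\in Z_B$ satisfy $f_z(c)=0$, and for these
$$
e(c,z)-e(c,v_B)=d(c,z)-d(c,v_B)+\eps\ge\eps/2 .
$$
Thus $e\in\mathcal M_n$.

Now let $e\in\bigcap_n\mathcal M_n$. A nonempty open subset of $X$ contains
either a nonempty separable open set, which is nonmeagre, or a member of some
$\mathcal B_n'$. These give conditions (a) and (b) of
Proposition~\ref{prop:guards}, respectively.
\end{proof}

\section{Dense subsets of Hilbert space}

In this section the metric is given by the norm of an infinite-dimensional real
Hilbert space $H$. For $\bar v=(v_1,\dots,v_m)\in H^m$, write
$\conv\bar v=\conv\{v_1,\dots,v_m\}$.

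\begin{definition}
A set $N\subseteq H$ is \emph{negligible} if, for every $m\ge1$, the tuples
$\bar v$ with $N\cap\conv\bar v=\varnothing$ are dense in $H^m$.
\end{definition}

When $N$ is closed, the set of such tuples is open. Taking $m=1$ shows that a
closed negligible set is nowhere dense.

\begin{lemma}\label{lem:hilbert}
Let $G\subseteq H$ be open. Let $\mathcal Q$ be a family of coball sets of $H$
such that any finitely many nonempty open subsets of $G$ are all met by a single
member of $\mathcal Q$. If $B$ is a closed ball at positive distance from
$H\setminus G$, then $N=B\setminus\bigcup\mathcal Q$ is weakly compact and
negligible.
\end{lemma}

\begin{proof}
Finite unions of closed balls are weakly compact, so $N$ is weakly compact.
Suppose that it is not negligible. Then there are a nonempty bounded open set
$\Omega\subseteq H^m$ and a positive $\eps$, smaller than the distance from $B$
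to $H\setminus G$, such that
$$
N\cap(y+\conv\bar v)\ne\varnothing\qquad(\bar v\in\Omega,\ \|y\|\le\eps).
$$
Fix a finite list of defining balls for each $Q\in\mathcal Q$. Let $N'$ be the
set of $w\in B$ such that every $Q\in\mathcal Q$ has a defining ball
$\overline B(c,r)$ with
\begin{equation}\label{eq:deep}
\|w-c\|^2+\eps^2\le r^2 .
\end{equation}
The set $N'$ is closed.

We claim that $N'$ meets $\conv\bar v$ for every $\bar v\in\Omega$. Take an
orthonormal sequence $(y_n)$ and points $w_n\in\conv\bar v$ with
$w_n+\eps y_n\in N$. Passing to a subsequence, we may assume that
$w_n\to w\in\conv\bar v$. Then $w_n+\eps y_n\to w$ weakly, so $w\in B$. For each
$Q$, one defining ball $\overline B(c,r)$ contains infinitely many of the points
$w_n+\eps y_n$. Since $\|w_n+\eps y_n-c\|^2\to\|w-c\|^2+\eps^2$, we obtain
\eqref{eq:deep}. This proves the claim.

Next we pass to small simplices. Subdivide the standard $(m-1)$-simplex into
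finitely many $(m-1)$-simplices $\Lambda$, so finely that the image of each
$\Lambda$ under $\lambda\mapsto\sum\lambda_iv_i$ has diameter less than $\eps$
for all $\bar v\in\Omega$. Let $L_\Lambda\bar v\in H^m$ list the images of the
vertices of $\Lambda$. These vertices form a basis of $\mathbb R^m$, so
$L_\Lambda$ is a linear homeomorphism of $H^m$. The finitely many closed sets
$$
\{\bar v:N'\cap\conv L_\Lambda\bar v\ne\varnothing\}
$$
cover $\Omega$, so one of them contains a nonempty open subset of $\Omega$.
Applying the corresponding $L_\Lambda$, we obtain nonempty open sets
$W_1,\dots,W_m$ such that, for every $\bar u\in\prod W_i$, the set $\conv\bar u$
has diameter less than $\eps$ and meets $N'$. In particular $W_i\subseteq G$.

Choose $Q\in\mathcal Q$ and $u_i\in Q\cap W_i$ for all $i$. Let
$w=\sum\lambda_iu_i$ be a point of $N'\cap\conv\bar u$, and let
$\overline B(c,r)$ be a defining ball of $Q$ satisfying \eqref{eq:deep}. No
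$u_i$ lies in this ball, so
$$
r^2<\sum_i\lambda_i\|u_i-c\|^2
=\|w-c\|^2+\sum_i\lambda_i\|u_i-w\|^2
\le\|w-c\|^2+\eps^2\le r^2,
$$
a contradiction.
\end{proof}

\begin{theorem}\label{thm:hilbert}
Let $X$ be a dense subset of $H$, with the norm metric $d$. Then $\CL_d(X)$ is
Baire if and only if no nonempty open subset of $X$ is covered by countably many
weakly compact negligible subsets of $H$.
\end{theorem}

\begin{proof}
For necessity, by Lemma~\ref{lem:avoid} it suffices to show that $N\cap X$ is
avoidable whenever $N$ is weakly compact and negligible. The finite sets
$F\subseteq X$ with $N\cap\conv F=\varnothing$ are dense in $\CL_d(X)$. Fix such
an $F$. For each $y\in N$, choose a unit vector $u$ and a real number $a$ with
$$
\max_{v\in F}\langle v,u\rangle<a<\langle y,u\rangle .
$$
As $R\to\infty$, we have $\|x-Ru\|=R-\langle x,u\rangle+O(1/R)$ uniformly on
bounded sets. So for large $R$ the point $c=Ru$ satisfies
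$$
\sup\{\|x-c\|:x\in N,\ \langle x,u\rangle>a\}<\min_{v\in F}\|v-c\| .
$$
The inequality persists when $c$ is replaced by a nearby point of $X$. Hence a
relative weak neighborhood of $y$ in $N$ lies in a closed ball that is centered
in $X$ and misses $F$. Finitely many of these balls cover $N$, as required.

For sufficiency, fix an infinite orthonormal sequence $L$ in $H$. Let
$\varphi(F)$ be a countable subset of $X$ whose closure contains the span of
$F\cup L$. If $C$ is countable and $\varphi$-closed, its closure $H_0$ in $H$ is
a separable infinite-dimensional linear subspace. Let $P$ be the orthogonal
projection onto $H_0$. We show that $C$ is adequate;
Proposition~\ref{prop:reduction} then completes the proof.

Let $(O_s)$ be a ball scheme over $C$. Fix defining balls centered in $C$ for
each $O_s$, and let $Q_s$ be the coball set of $H_0$ with the same centers and
radii. Since $C$ is dense in $H_0$, condition (S2) shows that the hypothesis of
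Lemma~\ref{lem:hilbert} holds in $H_0$ for $G=Q_s$ and
$\mathcal Q=\{Q_t:t\in\suc(s)\}$. Each $Q_s$ is a countable union of closed balls
at positive distance from its complement. Therefore
$$
M=\bigcup_s\Bigl(Q_s\setminus\bigcup_{t\in\suc(s)}Q_t\Bigr)
$$
is a countable union of weakly compact negligible subsets $M_n$ of $H_0$.

Let $v\in C\cap O_\varnothing$, and let $\eps>0$ be so small that
$H_0\cap B(v,\eps)\subseteq Q_\varnothing$. The projection $P$ is linear, open,
and weakly continuous. So the sets $P^{-1}(M_n)\cap\overline B(v,\eps)$ are weakly
compact and negligible in $H$. By hypothesis, some $x\in X\cap B(v,\eps)$ avoids
them all. Then $Px\in Q_\varnothing\setminus M$, so there is a branch $b$ with
$Px\in\bigcap_nQ_{b|n}$. Since $\|x-c\|\ge\|Px-c\|$ for all $c\in C$, it follows
that $x\in\bigcap_nO_{b|n}$. Thus the kernel meets $B(v,\eps)$.
\end{proof}

\begin{corollary}
Every dense Baire subset of $H$ has a Baire Wijsman hyperspace in the norm
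metric. In particular, this holds for every infinite-dimensional Baire inner
product space.
\end{corollary}

\begin{proof}
A closed negligible set has nowhere dense trace on any dense subset of $H$.
\end{proof}

\begin{remark}
The change of metric in Theorem~\ref{thm:uniform} is needed even for separable
inner product spaces. Let $X=\ell_1\subseteq\ell_2$, with the $\ell_2$ metric
$d$. The closed $\ell_1$-balls are weakly compact in $\ell_2$. They are
negligible, because a finitely supported tuple can be translated by an
arbitrarily small vector outside $\ell_1$. So $\CL_d(X)$ is not Baire. On the
other hand, $S_d=\varnothing$. Otherwise, by the Baire category theorem in
$\ell_1$, some $\ell_1$-ball would be $d$-totally bounded, which the unit vector
basis rules out. Hence a uniformly equivalent metric on $X$ has a Baire Wijsman
hyperspace.
\end{remark}

\section{Concluding remarks}

Theorems~\ref{thm:uniform} and~\ref{thm:top} give the strongest uniform and
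topological necessary conditions for a Wijsman hyperspace to be Baire. They are
Baireness of $S_d$ and Baireness of $\Hu(X)$, respectively. Any other
obstruction, such as the one in the example of \cite{BdR}, disappears under an
arbitrarily small change of the metric. In the other direction, the known meagre
spaces with Baire hyperspaces are instances of a general phenomenon: every
metrizable space without a nonempty open Hurewicz subspace carries such a
metric.

For a fixed metric, Theorems~\ref{thm:separable} and~\ref{thm:hilbert} answer
Cao's Problem~4.1 for separable spaces and for dense subsets of Hilbert spaces.
We do not obtain a characterization for an arbitrary fixed nonseparable metric.
In that generality Proposition~\ref{prop:reduction} gives a sufficient
condition, while Remark~\ref{rem:sep} shows that the separable criterion does
not extend unchanged.

\end{document}
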